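\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\prob}{\mathrm{Prob}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bad}{\mathrm{BAD}}

\title{Optimal list approximation for increasing Kolmogorov complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zimand showed how to compute from an $n$-bit string $x$ a list of $O(n^2)$ strings of length $n$ in which 99\% of the entries have larger Kolmogorov complexity than $x$, assuming that $C(x)<n-\log\log n-O(1)$. We obtain such a list of constant size, in polynomial time, assuming only that $C(x)\le n-9$. We also determine what computable lists can achieve when the allowed fraction of wrong entries is $\delta$ and the assumption is $C(x)\le n-d$. The least feasible $d$ is $\log(1/\delta)\pm O(1)$, and for every $d\ge\log(1/\delta)+2$ the optimal list size is $\Theta\big(\frac1\delta\cdot\frac{d}{d-\log(1/\delta)}\big)$. In particular, for small $\delta$ no computable list, of any size, works for all $x$ with $C(x)<n$.
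\end{abstract}

\section{Introduction}

Let $C(x)$ denote the plain Kolmogorov complexity of a binary string $x$, and call $|x|-C(x)$ the randomness deficiency of $x$. An algorithm with a single output adds at most a constant to the complexity of its input. If the algorithm may output a list, one can ask that most entries be more complex than the input, although none is longer. Lists may contain repetitions, which are counted with multiplicity. The \emph{error} of a list on $x$ is the fraction of its entries $y$ with $C(y)\le C(x)$. We address the following question.
\smallskip

\emph{Question.} How large must the deficiency of $x$ be so that a list with error at most $\delta$ can be computed from $x$, and how short can this list be?
\smallskip

Buhrman, Fortnow, Newman, and Vereshchagin~\cite{bfnv} considered lists with at least one good entry. For $n$-bit strings with $C(x)<n$ they construct such a list, of polynomial size, in polynomial time. For the conditional complexity $C(\cdot\mid n)$ their list has constant size. Lists with small error were introduced by Zimand~\cite{zim-stacs,zim}. For constant $\delta$, the best results that we know of are his three incomparable constructions, which appear in the first three rows below.

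\begin{center}
\begin{tabular}{llll}
\hline
 & list size & deficiency needed & running time\\
\hline
\cite[Th.~1.1]{zim} & $O(n^2)$ & $\log\log n+O(1)$ & computable\\
\cite[Th.~1.2]{zim} & $O(n)$ & $\log n+O(1)$ & computable\\
\cite[Th.~1.3]{zim} & $2^{O(\log^3n)}$ & $O(\log^3n)$ & polynomial per entry\\
Theorem~\ref{t:poly} & $O(1)$ & $O(1)$ & polynomial\\
\hline
\end{tabular}
\end{center}

Zimand asks whether the term $\log\log n$ can be reduced and whether constant list size is possible, and he notes the absence of lower bounds. Our first result answers both questions with one algorithm. In fact it gives a guarantee for every string. Let $\mu(x)$ be the fraction of strings $y$ of length $|x|$ with $C(y)\le C(x)$. This is the error of the list of \emph{all} strings of length $|x|$. A list of constant size does almost as well.

\begin{theorem}[Polynomial-time list of constant size]\label{t:poly}
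For every constant $\alpha>0$ there is an algorithm that, given a string $x$ and a rational $\delta\in(0,1/2]$, produces a list of strings of length $|x|$ such that:
\begin{enumerate}
\item The list has $O((1/\delta)^{2+\alpha})$ entries, regardless of $|x|$.
\item For every $x$ the error is at most $\mu(x)+\delta/2$. In particular, it is at most $\delta$ if $C(x)\le|x|-\log(1/\delta)-2$.
\item The $i$-th entry is computed from $(x,\delta,i)$ in polynomial time.
\end{enumerate}
\end{theorem}

One consequence is that the constant list size of~\cite{bfnv} can be achieved for unconditional complexity.

\begin{corollary}\label{c:all}
There are a constant $\gamma>0$ and a polynomial-time algorithm that maps each $x$ to a list of $O(1)$ strings of length $|x|$ such that, if $C(x)<|x|$, at least a fraction $\gamma$ of the entries have complexity larger than $C(x)$.
\end{corollary}

The next two results determine the dependence on $\delta$ when running time is not restricted.

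\begin{theorem}[Computable list of optimal size]\label{t:opt}
There is an algorithm that, given a string $x$, a rational $\delta\in(0,1/2]$ and an integer $d\ge\log(1/\delta)+2$, produces a list of strings of length $|x|$ such that:
\begin{enumerate}
\item The list has $\displaystyle O\Big(\frac1\delta\cdot\frac{d}{d-\log(1/\delta)}\Big)$ entries.
\item If $C(x)\le|x|-d$, then the error is at most $\delta$.
\end{enumerate}
\end{theorem}

Let $f$ be a total computable function that maps each $x$ to a nonempty list of strings of length \emph{at most} $|x|$. We call $f$ \emph{$(d,\delta)$-increasing} if its error is at most $\delta$ on all but finitely many $x$ with $C(x)\le|x|-d$.

\begin{theorem}[Lower bounds for deficiency and list size]\label{t:lower}
There is a constant $c$, depending only on the universal machine, such that for every integer $d\ge1$, every $\delta\in(0,1/2]$ and every $(d,\delta)$-increasing $f$:
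\begin{enumerate}
\item $d\ge\log(1/\delta)-c$.
\item For infinitely many $x$, the size of $f(x)$ is at least
\[
\frac1{c\,\delta}\cdot\frac{d}{\max\{1,\ d-\log(1/\delta)\}}.
\]
\end{enumerate}
\end{theorem}

Thus the deficiency in Theorems~\ref{t:poly} and~\ref{t:opt} is optimal up to an additive constant. The list size in Theorem~\ref{t:opt} is optimal up to a constant factor throughout its range. It decreases from $\Theta(\frac1\delta\log\frac1\delta)$ at the threshold to $\Theta(\frac1\delta)$ for $d\ge2\log(1/\delta)$.
\medskip

{\bf Note.} The conference paper~\cite{zim-stacs} stated its main theorem for every $\delta$ and all $x$ with $C(x)<|x|$. The statement was withdrawn in~\cite{zim} because of an error in the proof. Theorem~\ref{t:lower} with $d=1$ shows that it is false for every universal machine, even with no bound on the list size. If $\delta$ is fixed before the machine is chosen, both outcomes occur.

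\begin{proposition}\label{p:machine}
For every $\delta\in(0,1)$ there are universal machines $U'$ and $U''$ such that:
\begin{enumerate}
\item For $U'$, some polynomial-time function that returns $O(1)$ strings of length $|x|$ is $(1,\delta)$-increasing.
\item For $U''$, no function that returns strings of length $|x|$ is $(1,\delta)$-increasing.
\end{enumerate}
\end{proposition}

We do not know whether the dependence on $\delta$ in Theorem~\ref{t:opt} can be achieved in polynomial time. This appears to require explicit graphs in which small sets span fewer edges than eigenvalue bounds can guarantee, a problem raised in~\cite{hlmrz}.

A related line of work, also started in~\cite{bfnv}, increases complexity by changing few bits. Posobin and Shen~\cite{ps} treat random changes, and Kozachinskiy and Vereshchagin~\cite{kv} treat the best change within a given Hamming distance. Their estimates have additive terms that grow with $n$, whereas we need constant precision.

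Throughout, $U$ is a fixed universal machine and $C(x)=\min\{|p|\mid U(p)=x\}$. We use universality only in the form $C(M(p))\le|p|+O(1)$, for each machine $M$. Logarithms are in base $2$. The constants hidden in the theorems depend only on $U$ and, in Theorem~\ref{t:poly}, on $\alpha$.

\section{Techniques and proof overview}\label{s:overview}

The lists in~\cite{zim} are obtained by going from $x$ to the right side of an extractor graph and back. The degree of the extractor makes the list size depend on $n$. The term $\log\log n$ comes from the requirement that every right node have many neighbors.

We take a single step, in a graph on $\zo^n$ whose neighborhoods are good samples. Let
\[
B_{n,k}=\{y\in\zo^n\mid C(y)\le k\}.
\]
Call a node bad if too many of its neighbors are in $B_{n,k}$. In a constant-degree expander, the number of bad nodes is a small fraction of $|B_{n,k}|$, however small this set is. So bad nodes have descriptions shorter than $k$, and a string of complexity exactly $k$ is not bad. Expanders were already used for increasing complexity in~\cite{bfnv}, and the sampling property of their neighborhoods is well known~\cite{gw,vad}. To keep $n$ and $k$ out of the descriptions we use a device from~\cite{zim}: the bad nodes of all lengths are enumerated together, and $k$ is read off the length of the description.

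Two further points need care. In Theorem~\ref{t:poly}, ``too many'' refers to the density of $B_{n,k}$, which is not computable. We therefore bound the number of nodes that are bad at \emph{some} moment in the enumeration of $B_{n,k}$. In Theorem~\ref{t:opt}, including $d$ and $\delta$ in the descriptions would cost an unbounded factor in the list size. We therefore take all the lists for $x$ to be prefixes of one sequence, with one set of bad nodes for all $d$ and $\delta$.

For the lower bounds, the natural plan is to find a small simple set $B$ and a much larger set of strings whose lists meet $B$ too often. Choosing $B$ at random is standard in degree lower bounds for dispersers~\cite{rt}. The difficulty is that $f$ promises a gain of only one bit, while passing from the size of a set to the complexity of its elements loses a constant. Composing $f$ with itself would raise the list size to a power. Instead we pull a random set back through $f$ a constant number of times. Each pullback lowers our bound on the complexity of its elements by one, and so halves our bound on its size. On the other hand, membership events for these sets are positively correlated. We deduce that if $d$ or the list size is too small, then a pullback lowers the least membership probability only by a factor of $3/4$. After enough steps the two estimates contradict each other.

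\section{Sampling graphs}\label{s:graphs}

A \emph{graph of degree $D$ on $\zo^n$} assigns to each node $x\in\zo^n$ an ordered list $N(x)$ of $D$ nodes. For $B\subseteq\zo^n$, let $\mu(B)=|B|/2^n$, and let $P(x,B)$ be the fraction of the entries of $N(x)$ that are in $B$. Note that $\mu(x)=\mu(B_{|x|,C(x)})$.

\begin{definition}
Consider a graph on $\zo^n$, a node $x$, and a set $B\subseteq\zo^n$.
\begin{enumerate}
\item $x$ is \emph{$\epsilon$-heavy} for $B$ if $P(x,B)>\mu(B)+\epsilon$.
\item $x$ is \emph{$(s,\ell)$-crowded} for $B$ if at least $s$ of the first $s2^\ell$ entries of $N(x)$ are in $B$.
\end{enumerate}
\end{definition}

Theorems~\ref{t:poly} and~\ref{t:opt} use the following two families of graphs, respectively. Both are constructed in Section~\ref{s:construction}.

\begin{lemma}\label{l:explicit}
Fix an integer $r\ge1$. There are graphs $G_{n,j}$ on $\zo^n$, for $n\ge0$ and $j\ge1$, with the following properties, where $\ell=rj$.
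\begin{enumerate}
\item The degree is $O(2^{(2+5/r)\ell})$, with a constant that depends only on $r$.
\item The $i$-th entry of $N(x)$ is computable from $(x,j,i)$ in time polynomial in $n$ and $j$.
\item For every chain $B_1\subseteq\dots\subseteq B_t\subseteq\zo^n$, at most $2^{-j}|B_t|$ nodes are $2^{-\ell}$-heavy for at least one of the sets $B_i$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:random}
Let $s_j(\ell,d)=2^{j+6}\lceil d/(d-\ell)\rceil$. Given $n,j\ge1$, one can compute a graph $H_{n,j}$ of degree $2^{j+6}n2^n$ on $\zo^n$ with the following property. For every $B\subseteq\zo^n$, at most $2^{-j}|B|$ nodes are $(s_j(\ell,d),\ell)$-crowded for $B$ for at least one pair of integers $(\ell,d)$ satisfying
\begin{equation}\label{e:pairs}
1\le\ell\le d-2,\qquad d\le n,\qquad\mu(B)\le2^{1-d}.
\end{equation}
\end{lemma}

\section{Proofs of Theorem~\ref{t:poly}, Corollary~\ref{c:all}, and Theorem~\ref{t:opt}}

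Both theorems rest on the next lemma. Its proof adapts the counting argument in~\cite[Lemma~4.1]{zim} to notions of badness that need not be monotone.

\begin{lemma}\label{l:transfer}
Suppose that an algorithm, given $j\ge1$, $n,k\ge0$ and a set $B\subseteq\zo^n$ with $|B|<2^{k+1}$, computes a set $\bad_{j,n,k}(B)\subseteq\zo^n$. Suppose also that every chain $B_1\subseteq\dots\subseteq B_t$ of such sets satisfies
\[
\Big|\bigcup_{i=1}^t\bad_{j,n,k}(B_i)\Big|\le2^{-j}|B_t|.
\]
Then there is a constant $j_0$ such that for all $j\ge j_0$ and all $n,k$, no string of complexity exactly $k$ belongs to $\bad_{j,n,k}(B_{n,k})$.
\end{lemma}

\begin{proof}
Given $j$ and $k$, run all programs of length at most $k$ in parallel. For each $n$, keep the set of $n$-bit outputs seen so far. Whenever one of these sets grows, to $B\subseteq\zo^n$ say, print those elements of $\bad_{j,n,k}(B)$ that have not yet been printed. Every element of $\bad_{j,n,k}(B_{n,k})$ is eventually printed (if $B_{n,k}$ is empty, there are none). The total number of printed strings is at most
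\[
\sum_n2^{-j}|B_{n,k}|<2^{k+1-j}.
\]
A printed string $x$ is described by a self-delimiting code for $j$, followed by the position of $x$ in the printout, written with exactly $k+1-j$ bits. The decoder recovers $k$ from $j$ and the length of the second part. Hence $C(x)\le k-j+2\log j+O(1)$, where the constant depends only on $U$ and the algorithm. This is less than $k$ for all sufficiently large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:poly}]
Take $r=\lceil5/\alpha\rceil$ in Lemma~\ref{l:explicit}. Let $\bad_{j,n,k}(B)$ be the set of nodes of $G_{n,j}$ that are $2^{-rj}$-heavy for $B$. Lemma~\ref{l:transfer} applies and provides a constant $j_0$.

On input $(x,\delta)$, with $|x|=n$, take the least $j\ge j_0$ such that $2^{-rj}\le\delta/2$, and output the list $N(x)$ of $G_{n,j}$. Since $2^{rj}=O(1/\delta)$, items 1 and 3 follow from Lemma~\ref{l:explicit}. Let $k=C(x)$. By Lemma~\ref{l:transfer}, $x$ is not $2^{-rj}$-heavy for $B_{n,k}$. So the error is
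\[
P(x,B_{n,k})\le\mu(x)+\delta/2.
\]
If $k\le n-\log(1/\delta)-2$, then $\mu(x)<2^{k+1-n}\le\delta/2$. This proves item 2.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:all}]
We recall the standard proof that a constant fraction of the $n$-bit strings are incompressible. Let $a\ge1$ be an integer such that $C(y)<|y|+a$ for all $y$. There are $2^n-1$ programs shorter than $n$. If $n\ge a$, at least $2^{n-a}$ of them print strings of length $n-a$. So for every $n$, at most a fraction $1-2^{-a}$ of the $n$-bit strings have complexity below $n$. Thus $C(x)<|x|$ implies $\mu(x)\le1-2^{-a}$. Apply Theorem~\ref{t:poly} with $\delta=2^{-a}$, and take $\gamma=2^{-a-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:opt}]
Let $\bad_{j,n,k}(B)$ be the set of nodes of $H_{n,j}$ that are $(s_j(\ell,d),\ell)$-crowded for $B$ for some pair with $1\le\ell\le d-2$ and $d\le n-k$. (It is empty if there is no such pair.) This set is monotone in $B$. If $|B|<2^{k+1}$, then all these pairs satisfy~(\ref{e:pairs}), so the set has at most $2^{-j}|B|$ elements. Hence Lemma~\ref{l:transfer} applies. Fix $j=j_0$.

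On input $(x,\delta,d)$, let $n=|x|$ and $\ell=\lceil\log(1/\delta)\rceil$. Since $d$ is an integer, $1\le\ell\le d-2$. If $d>n$, item 2 is vacuous and we output $x$ alone. Otherwise let $s=s_j(\ell,d)$, and output the first $s2^\ell$ entries of the list $N(x)$ of $H_{n,j}$.

Item 1 holds because $2^\ell<2/\delta$ and $d-\ell\ge(d-\log(1/\delta))/2$. If $k=C(x)\le n-d$, then by Lemma~\ref{l:transfer} fewer than $s$ of the entries are in $B_{n,k}$. So the error is less than $2^{-\ell}\le\delta$.
\end{proof}

\section{Proofs of Theorem~\ref{t:lower} and Proposition~\ref{p:machine}}

Let $R$ be a random subset of a finite set, with elements included independently. An event determined by $R$ is \emph{increasing} if it remains true when elements are added to $R$. We use Harris's inequality~\cite{harris}: any increasing events $F_1,\dots,F_r$ satisfy $\prob[F_1\cap\dots\cap F_r]\ge\prod_i\prob[F_i]$.

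The first lemma extracts a family of increasing events from $f$. The second shows that such a family exists only if the bounds in Theorem~\ref{t:lower} hold.

\begin{lemma}\label{l:events}
There is a constant $c_1$, depending only on $U$, such that the following holds. Let $d,\ell\ge1$ be integers, let $\delta=2^{-\ell}$, and let $f$ be $(d,\delta)$-increasing. Then for infinitely many $x$, writing $m$ for the size of $f(x)$, there are a number $p\in[2^{-d-c_1},2^{-d}]$ and increasing events $E_1,\dots,E_m$ such that
\begin{equation}\label{e:events}
\begin{gathered}
\prob[E_a]\ge p\quad\text{for every }a,\\
\prob[\text{more than $\delta m$ of the events occur}]<\tfrac34p.
\end{gathered}
\end{equation}
\end{lemma}

\begin{lemma}\label{l:tail}
Let $\delta=2^{-\ell}$ for an integer $\ell\ge1$, and let $0<p<1$ and $m\ge1$. If increasing events $E_1,\dots,E_m$ satisfy~(\ref{e:events}), then
\[
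\delta>\frac p4\qquad\text{and}\qquad m\ge\frac1{4\delta}\cdot\frac{\log(1/p)}{\log(16\delta/p)}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Let $\ell=\lfloor\log(1/\delta)\rfloor\ge1$. Then $f$ is also $(d,2^{-\ell})$-increasing, and we apply the two lemmas with error $2^{-\ell}$. The first conclusion of Lemma~\ref{l:tail} gives $2^{-\ell}>2^{-d-c_1-2}$, so $d>\log(1/\delta)-c_1-3$. By the second, infinitely many lists have size at least
\[
\frac{2^{\ell}}4\cdot\frac d{d-\ell+c_1+4}\ \ge\ \frac1{8\delta}\cdot\frac d{d-\log(1/\delta)+c_1+5}.
\]
Both items follow with $c=8(c_1+6)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:events}]
We first define some sets for arbitrary positive integers $b$, $J$ and large $n$. Let $V$ be the set of strings of length at most $n$, and let $S$ be the set of strings of length at most $n-J$. For $R\subseteq V$, put $X_0(R)=R$, and for $1\le i\le J$ put
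\begin{align*}
T_i(R)&=\{x\in V\setminus S\mid\text{more than a fraction $\delta$ of $f(x)$ is in }X_{i-1}(R)\},\\
X_i(R)&=T_i(R)\cup(R\cap S).
\end{align*}
By induction, these sets are monotone in $R$. Let $k=n-b+2$. Call $R$ \emph{small} if $|R|\le2^k$ and $|R\cap S|\le2^{k-J}$. Let $R^*$ be the first small set, in a canonical order, that maximizes $|X_J(R)|$ among small sets. Number the sets
\begin{equation}\label{e:sets}
R^*\cap S,\quad R^*,\quad T_1(R^*),\quad\dots,\quad T_J(R^*)
\end{equation}
from $0$ to $J+1$, and order each of them by length and then lexicographically.

To describe their elements with an overhead that does not depend on $f$, we encode all parameters in $n$. Consider the following machine. On input $1^i0w$, it finds the power of two $n$ with $n/2<|w|\le n$. It decodes $\log n$ as a tuple $(e,\ell,b,J,u)$, using a fixed computable bijection $\mathbb N\to\mathbb N^5$; the component $u$ is padding. Using program number $e$ as $f$, it computes the sets~(\ref{e:sets}). It outputs the element of set number $i$ whose position, counted from $0$, is $w$ in binary. On inputs for which these instructions make no sense it may diverge.

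This is a single machine. So there is an integer $c_0\ge0$, depending only on $U$, such that whenever $n$ encodes a program for $f$ and the numbers $\ell,b,J$, the following holds.
\begin{quote}
$(*)$ For every integer $h$ with $n/2<h\le n$, the first $2^h$ elements of set number $i$ (all its elements, if there are fewer) have complexity at most $h+i+c_0$.
\end{quote}
Now fix
\[
J=2c_0+10,\qquad b=d+J+2c_0+5,\qquad p_i=(3/4)^i\,2^{-b}.
\]
Because of the padding, infinitely many $n$ encode $f,\ell,b,J$. Let $n$ be any sufficiently large one.

\begin{claim}\label{c:shrink}
Every small $R$ satisfies $|X_J(R)|\le\frac12p_J2^n$.
\end{claim}

We first finish the proof assuming the claim. Choose $R$ by including each element of $V$ independently with probability $p_0=2^{-b}$. Then $\E|R|<2^{k-1}$ and $\E|R\cap S|<2^{k-J-1}$. By Chebyshev's inequality, $R$ fails to be small with probability at most $2^{1-k}+2^{1-k+J}\le2^{2-k+J}$. Since $|V|<2^{n+1}$, for large $n$ we get
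\[
\E|X_J(R)|\le\tfrac12p_J2^n+2^{b+J+1}<p_J|V|.
\]
So there is a least $i\le J$ for which some $x\in V$ has $\prob[x\in X_i(R)]<p_i$. Fix such an $x$. We have $i\ge1$ and $x\notin S$, since otherwise this probability would equal $p_0$.

Let $f(x)=(y_1,\dots,y_m)$. All the entries are in $V$. Let $E_a$ be the increasing event ``$y_a\in X_{i-1}(R)$,'' and let $p=p_{i-1}$. By the minimality of $i$, $\prob[E_a]\ge p$. More than $\delta m$ of these events occur exactly when $x\in X_i(R)$, and this has probability less than $p_i=\frac34p$. Thus~(\ref{e:events}) holds. Moreover $2^{-b-J}\le p\le2^{-d}$, so we can take $c_1=2J+2c_0+5$. Since $|x|>n-J$, we obtain infinitely many $x$ as $n$ varies.
\end{proof}

\begin{proof}[Proof of Claim~\ref{c:shrink}]
It is enough to consider $R=R^*$, which we drop from the notation. Let $k_0=k+1+c_0$. All values of $h$ used below are between $k-J$ and $k_0$, so they satisfy $n/2<h\le n$ for large $n$. We show by induction on $i\le J$ that
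\begin{equation}\label{e:induction}
C(y)\le k_0-i\quad\text{for all }y\in X_i.
\end{equation}
For $i=0$ this is $(*)$ with $h=k$. Also, by $(*)$ with $h=k-J$, the elements of $R^*\cap S$ have complexity less than $k_0-J$. So in the step from $i$ to $i+1$ only $T_{i+1}$ needs attention.

Let $h=k_0-i$, and let $x$ be among the first $2^h$ elements of $T_{i+1}$, which is set number $i+2$. By $(*)$,
\[
C(x)\le h+(i+2)+c_0=n-b+2c_0+5=n-J-d<|x|-d.
\]
Therefore $f(x)$ has error at most $\delta$. More than a fraction $\delta$ of $f(x)$ is in $X_i$, so some $y\in X_i$ has $C(y)>C(x)$. By~(\ref{e:induction}), $C(x)<h$.

There are fewer than $2^h$ strings of complexity less than $h$. Hence $T_{i+1}$ has fewer than $2^h$ elements, and the preceding paragraph applies to all of them. This completes the induction.

Taking $i=J$ in~(\ref{e:induction}), we obtain
\[
|X_J|<2^{k_0-J+1}=\tfrac12\cdot2^{c_0+5-J}\cdot2^{n-b}\le\tfrac12\,(3/4)^J\,2^{n-b},
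\]
because $(3/2)^J=(9/4)^{c_0+5}\ge2^{c_0+5}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:tail}]
Let $Z$ be the number of events that occur. Then
\[
pm\le\E Z\le\delta m+m\cdot\prob[Z>\delta m]<\delta m+\tfrac34pm,
\]
which gives $\delta>p/4$.

We have $\delta m\ge1$, since otherwise $E_1$ alone would imply $Z>\delta m$. Let $s=\lfloor\delta m\rfloor+1$. Then $s\le2\delta m$ and $\prob[Z\ge s]<\frac34p$. The number $w=1/(2\delta)$ is an integer and $sw\le m$, so we can choose $s$ disjoint groups of $w$ indices each. Let $Z_g$ be the number of events from group $g$ that occur. For $t\ge s$ we have $\prob[Z_g\ge t]<\frac34p$, and therefore
\[
pw\le\E Z_g=\sum_{t=1}^w\prob[Z_g\ge t]\le\sum_{t=1}^{s-1}\prob[Z_g\ge t]+\tfrac34pw.
\]
So the last sum is at least $\theta:=pw/4=p/(8\delta)$. Note that $\theta<1$. Since $\sum_{t\ge1}2^{-t}=1$, there is $t_g\in\{1,\dots,s-1\}$ such that
\[
\prob[Z_g\ge t_g]\ge\theta\,2^{-t_g}\ge(\theta/2)^{t_g}.
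\]
Let $r\le s$ be the least index with $t_1+\dots+t_r\ge s$. This sum is less than $2s\le4\delta m$. The events ``$Z_g\ge t_g$,'' for $g\le r$, are increasing, and together they imply $Z\ge s$. By Harris's inequality,
\[
p>\prob[Z\ge s]\ge(\theta/2)^{t_1+\dots+t_r}\ge\Big(\frac p{16\delta}\Big)^{4\delta m}.
\]
Taking logarithms gives the bound on $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:machine}]
Let $a$ be an integer that is sufficiently large in terms of $\delta$. Define $U'(0^ap)=U(p)$, with $U'$ undefined on other inputs. This adds $a$ to every complexity. Strings that are compressible for $U'$ have deficiency greater than $a$ for $U$, so item 1 follows from Theorem~\ref{t:poly} applied to $U$.

For item 2, let $\eta=2^{1-a}$, where $a$ is so large that $4\eta<1-\delta$. Again put $U''(0^ap)=U(p)$, which makes $U''$ universal. Let $n\ge2a+2$ be a power of two. Decode $\log n$ as a pair $(e,u)$, and suppose that program number $e$ maps every $x\in\zo^n$ to a nonempty list $f(x)$ of $n$-bit strings. Consider a random entry of $f(x)$ for a uniformly random $x$. Let $Q$ consist of the $\eta2^n$ least likely $n$-bit strings under this distribution, with ties broken lexicographically. Then $Q$ has probability at most $\eta$.

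The number of programs that do not start with $0^a$ and have length strictly between $n/2$ and $n$ is $(1-2^{-a})(2^n-2^{n/2+1})\ge(1-\eta)2^n$. We let $U''$ map them onto $\zo^n\setminus Q$. This is effective, since the length of such a program determines $n$. (If program number $e$ is not as supposed, $U''$ diverges on them.)

With respect to $U''$, every $n$-bit string outside $Q$ has complexity at most $n-1$. So at least $(1/2-\eta)2^n>2^n/4$ strings of length $n$ have complexity exactly $n-1$. By Markov's inequality, at most $2^n/4$ strings $x$ have more than a fraction $4\eta$ of $f(x)$ in $Q$. Hence the error is at least $1-4\eta>\delta$ on some $n$-bit string of complexity $n-1$. For each total $f$ this happens for infinitely many $n$.
\end{proof}

\section{Construction of sampling graphs}\label{s:construction}

\subsection{Proof of Lemma~\ref{l:explicit}}

We use the following expanders of Alon.

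\begin{theorem}[Theorem 1.2 in~\cite{alon}]\label{t:alon}
Fix $q$ such that $q-2$ is a prime congruent to $1$ modulo $4$. For every sufficiently large $N$ there is a $q$-regular undirected graph on exactly $N$ vertices whose nontrivial eigenvalues have absolute value at most $(1+\sqrt2)\sqrt{q-1}+o(1)$ as $N\to\infty$. The neighbors of a given vertex can be computed in time polynomial in $\log N$.
\end{theorem}

Fix such a $q\ge9^{r+1}$, so that $q\le(q/9)^{1+1/r}$. For all $n$ beyond some constant $n_0$, Theorem~\ref{t:alon} gives a graph on $\zo^n$ whose normalized nontrivial eigenvalues have absolute value at most $3/\sqrt q$. Let $\tau$ be the least integer such that
\begin{equation}\label{e:tau}
(q/9)^\tau\ge2^{j+2\ell+2}(\ell+2)^2.
\end{equation}
In $G_{n,j}$, the list $N(x)$ consists of the endpoints of all walks of length $\tau$ from $x$. Since $\tau=O(\ell)$, item 2 holds. The degree is
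\[
q^\tau=O\Big(\big(\ell^2\,2^{(2+1/r)\ell}\big)^{1+1/r}\Big)=O\big(2^{(2+5/r)\ell}\big),
\]
which is item 1. For $n\le n_0$, we let $N(x)$ be the list of all $n$-bit strings, and then no node is ever heavy.

It remains to prove item 3 for $n>n_0$. For $A\subseteq\zo^n$, let $h_A(x)=P(x,A)-\mu(A)$. The vector $h_A$ is the image of $\mathbf 1_A-\mu(A)\mathbf 1$ under the normalized adjacency matrix of $G_{n,j}$. The latter vector is orthogonal to $\mathbf 1$ and has squared norm at most $|A|$. Hence
\begin{equation}\label{e:variance}
\sum_xh_A(x)^2\le(9/q)^\tau|A|.
\end{equation}
Also, $h_A$ is additive over disjoint unions of sets $A$.

To handle the whole chain at once, we use the dyadic decomposition from the classical Rademacher--Menshov inequality. Order $B_t$ so that every $B_i$ is an initial segment. Cut it into $2^{\ell+1}$ consecutive blocks, possibly empty, each of size at most $\max\{1,2^{n-\ell-1}\}$. Place the blocks, in order, at the leaves of a complete binary tree with $\ell+2$ levels. For a vertex $v$ of the tree, let $A_v$ be the union of the blocks below $v$. Then $\sum_v|A_v|=(\ell+2)|B_t|$.

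Suppose that $x$ is $2^{-\ell}$-heavy for $B_i$. Let $B'$ be the shortest initial union of blocks that contains $B_i$. Then $\mu(B')\le\mu(B_i)+2^{-\ell-1}$, so $h_{B'}(x)>2^{-\ell-1}$. The set $B'$ is a disjoint union of at most $\ell+2$ sets $A_v$. By the Cauchy--Schwarz inequality,
\[
2^{-2\ell-2}<h_{B'}(x)^2\le(\ell+2)\sum_vh_{A_v}(x)^2,
\]
where the sum is over the whole tree and so does not depend on $i$. Summing over $x$ and using~(\ref{e:variance}) and~(\ref{e:tau}), we find that the number of nodes that are heavy for some $B_i$ is at most
\[
2^{2\ell+2}(\ell+2)^2(9/q)^\tau|B_t|\le2^{-j}|B_t|.
\]
This proves item 3.\qed

\subsection{Proof of Lemma~\ref{l:random}}

The required property is decidable. So it is enough to show that a suitable graph exists, since we can then take the first one found by exhaustive search. Let $N=2^n$, and choose all entries of all the lists independently and uniformly in $\zo^n$. The lists are long enough, because $s_j(\ell,d)2^\ell\le2^{j+6}n2^n$ for all pairs satisfying~(\ref{e:pairs}).

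Fix $B$, and write $m=|B|$ and $\beta=\mu(B)=2^{-b}$. We may assume that $1\le m\le N/4$: no node is crowded for the empty set, and no pair satisfies~(\ref{e:pairs}) if $\beta>1/4$.

Fix a node $x$ and a pair $(\ell,d)$ satisfying~(\ref{e:pairs}), so that $b\ge d-1\ge\ell+1$. Let $s=s_j(\ell,d)$. The number of entries in $B$ among the first $s2^\ell$ entries of the list of $x$ is binomial with mean $\rho s$, where $\rho=2^{\ell-b}\le1/2$. By the Chernoff bound,
\[
\prob[x\text{ is $(s,\ell)$-crowded for }B]\le(\rho e^{1-\rho})^s\le\rho^{s/4}=2^{-(b-\ell)s/4}.
\]
The second inequality holds because $\frac34\ln\rho+1-\rho$ is increasing on $(0,1/2]$ and negative at $1/2$. Furthermore,
\[
\frac{b-\ell}b\ge\frac{d-1-\ell}{d-1}\ge\frac{d-\ell}{2d},
\]
so the probability is at most $\beta^{8\cdot2^j}$. At most $(b+1)^2\le\beta^{-2}$ pairs satisfy~(\ref{e:pairs}). Therefore $x$ is crowded for at least one of them with probability at most $\beta^{8\cdot2^j-2}\le\beta^{5\cdot2^j}$. These events are independent for different nodes $x$.

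Let $u=\lfloor2^{-j}m\rfloor+1$, so that $2^{-j}m<u\le m$. We have $\binom Nu\le\binom Nm\le(e/\beta)^m\le\beta^{-2m}$. The probability that some set of size $m$ has $u$ crowded nodes is thus at most
\[
\binom Nm\binom Nu\beta^{5\cdot2^ju}\le\beta^{-4m}\beta^{5m}\le4^{-m}.
\]
Since $\sum_{m\ge1}4^{-m}<1$, some graph has the required property.\qed

\end{document}
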